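\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\bC{\mathbb C}
\newcommand\bH{\mathbb H}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\ep{\epsilon}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ct{\operatorname{ct}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Isolated unitary representations with nontrivial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Vershik and Karpushev, conjectured by Guichardet, an irreducible unitary representation with nonzero first cohomology cannot be separated from the trivial representation. I show that the corresponding statement for $\Ext^1$ between two irreducible unitary representations is false, even for simple groups: one of the two may be isolated in the unitary dual. There are counterexamples among linear Lie groups, simply connected Lie groups, and split $p$-adic groups. Isolation follows from explicit gaps in the spectrum of the Casimir element, obtained from the Dirac inequality and Weitzenb\"ock formulas.
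\end{abstract}

\maketitle

\section{Introduction}

\subsection{}Let $G$ be a connected semisimple Lie group with finite centre, or a semisimple $p$-adic group, and let $\widehat G$ be its unitary dual with the Fell topology. Identify a point of $\widehat G$ with its $(\fg,K)$-module in the first case and with its space of smooth vectors in the second. The groups $\Ext^1$ are taken in the corresponding categories. For $X,Y\in\widehat G$, Hermitian duality shows that $\Ext^1(X,Y)\ne0$ if and only if $\Ext^1(Y,X)\neq0$. Call $X$ and $Y$ {\it inseparable} if they do not have disjoint neighbourhoods. Points of $\widehat G$ are closed, so an isolated point is separated from every other point.

The familiar inseparable points, such as those at the end of a complementary series, are linked by non-split extensions. In the converse direction there is the following result, which was conjectured by Guichardet and holds for much more general groups; see \cite{VK}, and \cite{Gu} for background.

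\begin{theorem}[Vershik--Karpushev]\label{t:VK}
Let $X$ be the trivial representation and $Y\in\widehat G$. If $\Ext^1(X,Y)=H^1(G,Y)$ is nonzero, then $X$ and $Y$ are inseparable.
\end{theorem}

This paper concerns the general form of Guichardet's problem: {\it does $\Ext^1(X,Y)\ne0$ imply that $X$ and $Y$ are inseparable, for arbitrary $X,Y\in\widehat G$?}

A positive answer would make isolation a cohomological property. Indeed, Vogan \cite{Vo} determined the isolated cohomological representations of real groups by producing extensions from convergent sequences in $\widehat G$. Bergeron \cite{Be} gave another proof, at infinitesimal character $\rho$, using the Dirac inequality. For recent work relating cohomology to the non-Hausdorff points of $\widehat G$, see \cite{BGGS}. As far as I know, the question for arbitrary pairs has not been decided for real or for $p$-adic semisimple groups.

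\subsection{}The answer is negative in both settings.

\begin{theorem}\label{t:main}
For each of the following groups there exist $X,Y\in\widehat G$ such that $\Ext^1(X,Y)\neq0$ and $X$ is isolated in $\widehat G$:
\begin{enumerate}
\item $SU(p,q)$ with $2\le p<q$, the metaplectic group $Mp(2n,\bR)$ with $n\ge2$, and $Sp(2n,\bR)$ with $n\ge 3$ odd;
\item the simply connected Lie group with Lie algebra $\mathfrak{so}(4,d)$, $d\ge4$;
\item $Sp(10h,\mathsf F)$, where $h\ge4$ and $\mathsf F$ is any $p$-adic field.
\end{enumerate}
In (1), the extension is realised by a continuous representation on a Hilbert space, with the unitary representations $Y$ and $X$ as subrepresentation and quotient. In (3), $X$ and $Y$ have Iwahori-fixed vectors.
\end{theorem}

Thus the answer is also negative if $\Ext^1$ is defined by cocycles with values in bounded operators. The examples in (1) become inseparable on the universal cover, and (2) shows that assuming simple connectedness does not repair the statement.

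The modules in (1) and (2) are well known \cite{FK,GW}; the point is that $X$ is isolated. For the smallest of these groups, this may be compared with the classification results in \cite{ABPTV,KS}. The modules in (3) are obtained from those of $SU(2,3)$ by the functor of Etingof, Freund and Ma \cite{EFM}.

In each case, $X$ has a $K$-type (or Weyl group type) at which a Dirac inequality is an equality. In a unitary module close to $X$, this inequality has a small defect $t\ge0$. If $t>0$, a certain neighbouring type must occur, as in \cite{Be}. Positivity at that type then bounds $t$ from below; see Propositions \ref{p:gap1}, \ref{p:gap2} and \ref{p:gap3}.

\section{Weitzenb\"ock formulas and the Dirac inequality}

\subsection{}The following formalism is an algebraic version of the Weitzenb\"ock formulas of differential geometry \cite{SW}. Let $K$ be a compact group and $\fp$ the complexification of an orthogonal representation with orthonormal basis $\{e_a\}$. Write $e_{ab}$ for the matrix units. Let $Z$ be an admissible $K$-module with a $K$-map $\fp\to\End Z$, $e_a\mapsto y_a$. Given an irreducible $K$-module $E$ and $K$-maps $\phi:E\to Z$, $\phi^*:Z\to E$, define
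\[\nabla:\fp\otimes E\to Z,\quad e_a\otimes w\mapsto y_a\phi w,\qquad \nabla^*z=-\sum_a e_a\otimes\phi^*y_az,\]
and put $\<F\>_\phi=\tr(F\nabla^*\nabla)/\dim E$ for $F=\sum e_{ab}\otimes F_{ab}\in\End(\fp\otimes E)$. If $\tau$ denotes the normalised trace, then
\begin{equation}\label{e:W}
\<1\>_\phi=-\sum_a\tau(\phi^*y_a^2\phi),\qquad
\<F\>_\phi=\frac12\sum_{a,b}\tau(F_{ab}\,\phi^*[y_a,y_b]\phi)\quad\text{if }F_{ab}=-F_{ba}.
\end{equation}
Let $N_\phi(E')$ be the value of $\<~\>_\phi$ on the projection onto the $E'$-isotypic part of $\fp\otimes E$. It is zero if $E'$ does not occur in $Z$.

If $Z$ has a $K$-invariant Hermitian form for which the $y_a$ are skew, I take $\phi^*$ to be the adjoint of $\phi$, so that $\nabla^*$ is the adjoint of $\nabla$. If the form is positive definite, I take $\phi$ to be an isometry. Then $N_\phi(E')\ge0$.

\begin{lemma}\label{l:back}
Suppose that the form is positive definite, that $E'$ occurs once in $\fp\otimes E$, and that $N_\phi(E')=N>0$ for every isometry $\phi:E\to Z$. Let $\psi:E'\to Z$ be the isometry obtained by rescaling $\nabla|_{E'}$, for one such $\phi$. Then $N_\psi(E)=N\dim E/\dim E'$.
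\end{lemma}

\begin{proof}
Let $\sum e_a\otimes\iota_a:E'\to\fp\otimes E$ be an isometric $K$-map. Define $D:\Hom_K(E,Z)\to\Hom_K(E',Z)$ by $D\phi=\sum y_a\phi\iota_a$. For the Hilbert--Schmidt norms, $N_\phi(E')=\|D\phi\|^2/\|\phi\|^2$, so $D^*D=N$. The adjoint is $D^*\psi=-\sum y_a\psi\iota_a^*$, and $\sum e_a\otimes\iota_a^*:E\to\fp\otimes E'$ is an isometry multiplied by $(\dim E'/\dim E)^{1/2}$. Hence
\[N_\psi(E)=\frac{\dim E}{\dim E'}\cdot\frac{\|D^*\psi\|^2}{\|\psi\|^2}.\]
The last ratio is $N$, because $\psi$ is a multiple of $D\phi$.
\end{proof}

\subsection{}Let $W$ be the Weyl group of the root system $C_n$. Write $s_{ij}$, $\bar s_{ij}$, $\ep_i$ for the reflections in $e_i-e_j$, $e_i+e_j$, $2e_i$. The irreducible $W$-modules are labelled by bipartitions $\alpha\times\beta$ of $n$, with $(n)\times\emptyset$ trivial and $(n-1)\times(1)=\bC^n$. The module $\bC^n\otimes(\alpha\times\beta)$ is the multiplicity-free sum of the bipartitions obtained by moving one box from $\alpha$ to $\beta$ or from $\beta$ to $\alpha$. The box in row $i$ and column $j$ has content $\ct=j-i$.

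The graded Hecke algebra $\bH$ \cite{Lu} is generated by $W$ and commuting coordinates $x_1,\dots,x_n$, with $s_\gamma x-s_\gamma(x)s_\gamma=\<x,\gamma\>$ for simple roots $\gamma$. Put
\[T_i=\tfrac12\sum_{\gamma>0}\<x_i,\gamma\>s_\gamma,\qquad y_i=x_i-T_i.\]
Then $\bH$ has the following presentation \cite{RS,BCT}: the $y_i$ transform under conjugation by $W$ like the basis of $\bC^n$, and $[y_i,y_j]=-[T_i,T_j]$. A module is unitary if $W$ acts unitarily and the $y_i$ are skew. So the previous subsection applies, with $K=W$ and $\fp=\bC^n$.

Set
\[J_i=\tfrac12\sum_{m\ne i}(s_{im}+\bar s_{im}),\qquad R_i=\ep_i+J_i,\qquad \pi_{ij}=\tfrac12(1-\ep_i\ep_j).\]
We have $T_i=L_i-\sum_{m<i}s_{im}\pi_{im}$, where $L_i=\ep_i+\frac12\sum_{m>i}(s_{im}+\bar s_{im})$ are the commuting Jucys--Murphy elements. Since $T_1=L_1=R_1$, we get $-[T_1,T_2]=[R_1,s_{12}\pi_{12}]$, and therefore
\begin{equation}\label{e:yy}
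[y_i,y_j]=(R_i-R_j)s_{ij}\pi_{ij}\qquad(i\ne j).
\end{equation}
Moreover $\sum y_i^2=\sum x_i^2-\sum T_i^2$, and $\sum x_i^2$ acts by $(\nu,\nu)=\sum\nu_i^2$ on a module with central character $\nu\in\bC^n$. The only terms of $T_i^2$ that contribute to the trace are $L_i^2$ and the $\pi_{im}$, $m<i$; the others move the joint eigenspaces of the $\ep_j$. Thus, for a unitary module and $E=\alpha\times\beta$,
\begin{equation}\label{e:cas}
\<1\>_\phi=\sum_{\alpha}(\ct+1)^2+\sum_{\beta}(\ct-1)^2+|\alpha||\beta|-(\nu,\nu),
\end{equation}
where the sums run over boxes.

For a partition $\lambda$ of $n$, the $W$-type $\lambda\times\emptyset$ becomes a unitary $\bH$-module with $y_i=0$. Its Dirac operator is zero, and its central character $\nu_\lambda$ has coordinates $1+\ct$, taken over the boxes of $\lambda$. By \cite[\S3]{Ci}, the tensor products of $\alpha\times\beta$ and of $\lambda\times\emptyset$ with the spin module have a common constituent exactly when the Littlewood--Richardson coefficient $c^\lambda_{\alpha,\beta^T}$ is nonzero. The Dirac inequality and its equality case \cite{BCT} therefore take the following form.

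\begin{theorem}[\cite{BCT,Ci}]\label{t:dirac}
Suppose that a simple unitary $\bH$-module with central character $\nu$ contains $\alpha\times\beta$, and that $c^\lambda_{\alpha,\beta^T}\ne0$. Then $(\nu,\nu)\le(\nu_\lambda,\nu_\lambda)$. If equality holds, then $\nu\in W\nu_\lambda$.
\end{theorem}

\section{Construction of the extensions}

\subsection{}\label{s:herm}Let $G=SU(p,q)$, $2\le p<q$, and $(r,\kappa,\ell)=(p,2,q)$; or let $G=Mp(2n,\bR)$, $n\ge2$, and $(r,\kappa,\ell)=(n,1,\frac{n+1}2)$. Write $\fg=\fp^-\oplus\fk\oplus\fp^+$. I use spanning sets $P_{il}$ of $\fp^+$ and $Q_{il}=P_{il}^*$ of $\fp^-$, with $1\le i\le r$, and characters $\chi_k$ of $K$, $k\in\frac\kappa2\bZ$, defined as follows.

For $SU(p,q)$, let $E_{ab}$ be the standard basis of $\mathfrak{gl}(p+q)$, and put $P_{il}=E_{i,p+l}$, $Q_{il}=-E_{p+l,i}$. Then
\[[Q_{il},P_{jm}]=\delta_{lm}E_{ji}-\delta_{ij}E_{p+l,p+m},\]
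and $\chi_k$ is the restriction of the character $\det^k\boxtimes1$ of $U(p)\times U(q)$. For $Mp(2n,\bR)$, let $E_{ij}$ be the standard basis of $\fk=\mathfrak{gl}(n)$ and $\chi_k=\det^k$. Here $P_{il}=P_{li}$, and
\[[E_{ij},Q_{lm}]=-\delta_{il}Q_{jm}-\delta_{im}Q_{jl},\qquad
4[Q_{il},P_{jm}]=\delta_{ij}E_{ml}+\delta_{im}E_{jl}+\delta_{lj}E_{mi}+\delta_{lm}E_{ji}.\]
In both cases, $\Delta=\sum P_{il}Q_{il}$ is the sum of a multiple of the Casimir element of $\fg$ and a central element of $U(\fk)$.

I recall the structure of $M(k)=U(\fg)\otimes_{U(\fk\oplus\fp^-)}\chi_k$ from \cite{FK}. It is a multiplicity-free sum of $K$-types $V_m$, indexed by partitions $m=(m_1,\dots,m_r)$, and $\fp^\pm V_m\subset\sum_iV_{m\pm e_i}$. The highest weight of $V_m$ is $(k+m_1,\dots,k+m_p;0,\dots,0,-m_p,\dots,-m_1)$, respectively $(k+2m_1,\dots,k+2m_n)$. Comparing Casimir eigenvalues shows that $\Delta$ acts on $V_m$ by
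\[\delta(m)=\sum_i m_i\bigl(m_i+k-1-\kappa(i-1)\bigr).\]
Let $L(k)$ be the irreducible quotient of $M(k)$, and put $k_0=\kappa(r-1)/2$. The maximal submodule of $M(k_0)$ is $Y=\bigoplus_{m_r\ge1}V_m$, and both $Y$ and $X=L(k_0)$ are irreducible and unitary \cite[\S5]{FK}.

\begin{proposition}\label{p:ext1}
The sequence $0\to Y\to M(k_0)\to X\to0$ does not split. It is the sequence of $K$-finite vectors of an exact sequence of continuous representations on Hilbert spaces, whose outer terms are unitary.
\end{proposition}

\begin{proof}
The first claim holds because $V_0$ generates $M(k_0)$. Identify $X$ with $\bigoplus_{m_r=0}V_m$, and let $c(x):X\to Y$ be the off-diagonal part of the action of $x\in\fg$. This is a $K$-equivariant cocycle which vanishes on $\fk\oplus\fp^-$. Since $[\fp^-,\fp^+]\subset\fk$, each $c(P_{il})$ commutes with $\fp^-$. It maps $V_m$ to $V_{m+e_r}$, or to zero if $m+e_r$ is not a partition.

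I claim that $c(P_{il})$ is bounded for the unitary norms. By $K$-invariance, $\sum\|c(P_{il})v\|^2=b(m)\|v\|^2$ for $v\in V_m$. Put $b_j=\max_{|m|=j}b(m)$. If $|m|=j\ge1$, then
\[\delta(m+e_r)\,b(m)\|v\|^2=\sum\|Q_{i'l'}c(P_{il})v\|^2=\sum\|c(P_{il})Q_{i'l'}v\|^2\le b_{j-1}\,\delta(m)\|v\|^2.\]
Now $\delta(m+e_r)=\delta(m)-k_0$ and $\delta(m)\ge j^2/r-\kappa rj$. Hence $b_j\le(1+O(j^{-2}))b_{j-1}$ for large $j$, and the $b_j$ are bounded. Distinct degrees are orthogonal, so the claim follows.

Let $\pi_X,\pi_Y$ be the unitary representations. Consider the one-form on $G$ whose value at $g$ on the left-invariant field $x$ is $\pi_Y(g)c(x)\pi_X(g)^{-1}$. It is bounded and strongly continuous, and it descends to $G/K$. Its matrix coefficients between smooth vectors are closed forms, by the cocycle identity. As $G/K$ is contractible, its integral $\gamma(g)$ from $eK$ to $gK$ is well defined. The map $\gamma$ is norm continuous, and $\gamma(gg')=\gamma(g)+\pi_Y(g)\gamma(g')\pi_X(g)^{-1}$. Therefore
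\[g\mapsto\begin{pmatrix}\pi_Y(g)&\gamma(g)\pi_X(g)\\0&\pi_X(g)\end{pmatrix}\]
is a continuous representation, and its $(\fg,K)$-module is $M(k_0)$.
\end{proof}

\subsection{}\label{s:quat}Let $G$ be simply connected with Lie algebra $\mathfrak{so}(4,d)$, $d\ge4$. Then $K=SU(2)\times K'$ with $K'=SU(2)\times Spin(d)$. Writing $S^m=S^m(\bC^2)$, we have $\fp=\bC^4\otimes\bC^d=S^1\boxtimes V$, where $V=S^1\boxtimes\bC^d$. The standard generators satisfy
\[[y_{ai},y_{bj}]=\delta_{ij}L_{ab}+\delta_{ab}M_{ij},\qquad L_{ab}=e_{ab}-e_{ba}\in\mathfrak{so}(4),\quad M_{ij}=e_{ij}-e_{ji}\in\mathfrak{so}(d).\]
Let $C=-\sum_{a<b}L_{ab}^2-\sum_{i<j}M_{ij}^2$. It acts by $m(m+2)/2$ on $S^m$, for either $SU(2)$, and by $d-1$ on $\bC^d$. Denote by $\omega$ the eigenvalue of the Casimir element $\sum y_{ai}^2+C$. Thus $\<1\>_\phi=(C(E)-\omega)\phi^*\phi$.

Let $E=S^m\boxtimes U$ be a $K$-type. On $\fp\otimes E$, put $B=-2\sum_{a,b}e_{ab}\otimes L_{ab}$, where $e_{ab}$ acts on $\bC^4$. It splits as $B_1+B_2$ according to the two factors of $\mathfrak{so}(4)$. The operator $B_1$ equals $m$ on $S^{m+1}\boxtimes(V\otimes U)$ and $-m-2$ on $S^{m-1}\boxtimes(V\otimes U)$, and similarly for $B_2$. By (\ref{e:W}), $\<B_1\>_\phi=dm(m+2)\phi^*\phi$. If $N^-_\phi$ is the value of $\<~\>_\phi$ on the projection onto $S^{m-1}\boxtimes(V\otimes U)$, it follows that
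\begin{equation}\label{e:lower}
N^-_\phi=\frac{m\,\delta(E)}{2m+2}\,\phi^*\phi,\qquad \delta(E)=C(U)+\tfrac12(m+2)(m-2d)-\omega.
\end{equation}
The resulting inequality $\delta(E)\ge0$ for unitary modules is a case of Parthasarathy's Dirac inequality. Part (2) of the next lemma follows the argument of \cite{Pa}. Put $\mu_k=S^k\boxtimes1$.

\begin{lemma}\label{l:quat}
Let $k\ge1$. Suppose that a $(\fg,K)$-module $Z$ is generated by the image of $\phi:\mu_k\to Z$, and that $\nabla$ vanishes on $S^{k-1}\boxtimes V$.
\begin{enumerate}
\item As a $K$-module, $Z$ embeds in $\bigoplus_{j\ge0}S^{k+j}\boxtimes S^j(V)$. There is at most one irreducible such $Z$, and it is Hermitian.
\item Suppose that $Z$ is irreducible, with its form positive on $\mu_k$. Call $j$ the level. If $\delta>0$ on the $K$-types of $Z$ of levels $1,\dots,j$, then the form is positive definite on the levels $\le j$.
\end{enumerate}
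\end{lemma}

\begin{proof}
(1) Filter $Z$ by the degree in $U(\fg)$. The $j$th graded piece is a quotient of $S^j(\fp)\otimes\mu_k$ in which the image of $S^{j-1}(\fp)\otimes(S^{k-1}\boxtimes V)$ is zero. Its dual consists of tensors in $(\bC^2\otimes V)^{\otimes j}\otimes S^k$ which are symmetric in the $j$ factors, and in which each of the first $j$ indices from $\bC^2$ is symmetric with the last $k$. Since $k\ge1$, such a tensor is symmetric in all $j+k$ indices from $\bC^2$, and hence in the indices from $V$. This proves the embedding.

In particular, the universal module with these properties contains $\mu_k$ once, so it has at most one irreducible quotient. The Hermitian dual of this quotient has the same $K$-types, and is therefore isomorphic to it.

(2) Let $\phi:E\to Z$ have level $j$. By induction $N^-_\phi\ge0$, so $\phi^*\phi\ge0$ by (\ref{e:lower}). The form on level $j$ is thus semidefinite, and it is nondegenerate.
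\end{proof}

Gross and Wallach construct, for each $k\ge0$, a module $A(k)$ which has an infinitesimal character and $K$-structure $\bigoplus_{j\ge0}S^{k+j}\boxtimes S^j(V)$, and in which $\mu_k$ generates the unique irreducible submodule; see \cite[\S5]{GW} and \cite{Lo}, where the parameter is $k+2$. I include the short proof of the unitarity statements that are needed.

\begin{proposition}\label{p:ext2}
The irreducible submodule $X$ of $A(d-3)$ is unitary, and $\Ext^1(X,Y)\ne0$ for some irreducible unitary $Y$.
\end{proposition}

\begin{proof}
Put $k=d-3\ge1$. By (\ref{e:lower}), $\delta(\mu_k)=0$, and so
\[\delta(S^{k+j}\boxtimes U)=C(U)+\tfrac12j(j-4).\]
Let $U\subset S^j(V)$. If $j=1$ or $3$, both factors of $K'$ act nontrivially on $U$, so $C(U)>3/2$. If $j=2$, then $U$ lies in $S^2\boxtimes S^2(\bC^d)$ or in $1\boxtimes\bigwedge^2\bC^d$, so $C(U)\ge4$. Hence $\delta>0$ on all the $K$-types of $A(k)$ except $\mu_k$ and $\mu_{k+4}$, where $\delta=0$. The type $\mu_{k+4}$ does occur, because the Gram determinant is a $K'$-invariant quartic on $V$.

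Suppose that $\phi:\mu_{k+4}\to X$ is nonzero. The form is positive definite on level $3$ and $N^-_\phi=0$, so $\nabla$ vanishes on $S^{k+3}\boxtimes V$. By Lemma \ref{l:quat}(1), the image of $\phi$ generates a proper submodule of $X$, which is impossible. Thus $X\neq A(k)$, and $X$ is unitary by Lemma \ref{l:quat}(2).

Let $Y$ be an irreducible submodule of $A(k)/X$. By (\ref{e:lower}), a $K$-type of $Y$ of least level has $\delta=0$, so it is $\mu_{k+4}$. Lemma \ref{l:quat} shows that $Y$ is unitary. The preimage of $Y$ in $A(k)$ is a non-split extension, since $X$ is the only irreducible submodule of $A(k)$.
\end{proof}

\subsection{}Let $h\ge4$ and $n=5h$. Extend the modules of \S\ref{s:herm} for $SU(2,3)$, where $k_0=1$, to $U(2,3)$ so that $V_0=\det\boxtimes1$. For a Harish-Chandra module $Z$ of $U(2,3)$, let $\mathcal F(Z)$ be the subspace of $Z\otimes(\bC^2\oplus\bC^3)^{\otimes n}$ on which $U(2)\times U(3)$ acts by $\chi=\det^{h+1}\boxtimes\det^h$. This is the exact functor of \cite{EFM}; see \cite{CT} for its relation to unitarity, and \cite{DHXZ} for a related comparison of Arthur packets. I check the normalisation directly.

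Let $S_n$ permute the last $n$ factors, and let $\ep_i$ act on the $i$th of them by $-1$ on $\bC^2$ and by $1$ on $\bC^3$. Write
\[\sum_{a,b} E_{ab}\otimes e_{ba}^{(i)}=\Omega_i+y_i,\]
where $\Omega_i$ collects the terms with $a,b$ in the same block. Then $[y_i,y_j]=(\Omega_j-\Omega_i)s_{ij}\pi_{ij}$. On $\mathcal F(Z)$ we have $E_{ab}=\chi(E_{ab})-\sum_me_{ab}^{(m)}$ for $a,b$ in the same block, which gives $\Omega_i=h-2-R_i$. So (\ref{e:yy}) holds and $\mathcal F(Z)$ is an $\bH$-module. If $Z$ is unitary, the $y_i$ are skew, and $\mathcal F(Z)$ is unitary.

By Schur--Weyl duality, the $K$-type $V_m$ of $M(1)$ contributes to $\mathcal F(M(1))$ the single $W$-type
\[\sigma(m)=(h+m_1,h+m_2,h)\times(h-m_2,h-m_1)\]
if $m_1\le h$, and nothing otherwise. Put $\sigma_0=\sigma(0,0)=(h,h,h)\times(h,h)$. Let $\overline X$ be the simple summand of the unitary module $\mathcal F(X)$ which contains $\sigma_0$.

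\begin{proposition}\label{p:ext3}
There is a simple unitary $\bH$-module $\overline Y$ with $\Ext^1_\bH(\overline X,\overline Y)\ne0$.
\end{proposition}

\begin{proof}
Let $(m,m')$ be $((0,0),(1,0))$ or $((1,0),(1,1))$. Multiplication by $\fp^+$ has a nonzero component $V_m\to V_{m'}$, so $y_n$ induces a nonzero $K$-map $V_m\otimes\bC^2\to V_{m'}\otimes\bC^3$. These two spaces have just one $K$-type in common, with highest weight $(1+m_1',1+m_2';0,-m_2,-m_1)$. Its tensor product with $(\bC^5)^{\otimes(n-1)}$ contains $\chi$. Hence $y_n$ has a nonzero component $\sigma(m)\to\sigma(m')$.

The submodule $\mathcal E$ of $\mathcal F(M(1))$ generated by $\sigma_0$ therefore contains $\sigma(1,1)\subset\mathcal F(Y)$. It maps onto $\overline X$, and the kernel $\mathcal E\cap\mathcal F(Y)$ is nonzero and unitary. Take a simple quotient $\overline Y$ of this kernel. The resulting extension of $\overline X$ by $\overline Y$ is generated by $\sigma_0$, which does not occur in $\overline Y$, so it does not split.
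\end{proof}

\section{Spectral gaps}

\subsection{}Keep the notation of \S\ref{s:herm}. The next argument combines the positivity of a Shimura operator of order four (see \cite{SZ}) with a second sum of squares, coming from $\fp^+\fp^-$.

\begin{proposition}\label{p:gap1}
Let $Z$ be an irreducible unitary module containing $\chi_k$, and let $t$ be the eigenvalue of $\Delta$ on this $K$-type. Then either $t=0$ and $Z\cong L(k)$, or
\[t\ge\gamma_k:=\tfrac{r\kappa}2\bigl(\ell-k-\tfrac\kappa2\bigr).\]
\end{proposition}

\begin{proof}
Let $v$ be a unit vector of type $\chi_k$, so that $t=\sum\|Q_{il}v\|^2$. If $t=0$, then $\fp^-v=0$ and $Z\cong L(k)$. The commutation relations give
\[[\Delta,Q_{jm}]v=A_1Q_{jm}v,\qquad\sum_{i,l}[Q_{im},P_{il}]Q_{jl}v=-A_2Q_{jm}v,\]
where
\begin{align*}
A_1&=p+q-k,&A_2&=pq-pk+1&&\text{for }SU(p,q),\\
A_1&=n+1-k,&4A_2&=(n+2)(n+1-k)-nk+2&&\text{for }Mp(2n,\bR).
\end{align*}
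In both cases, $A_2-A_1=(1-1/r)\gamma_k$. The first identity implies $\sum\|Q_{il}Q_{jm}v\|^2=t(t+A_1)$.

Put $w_{ij}=\sum_lP_{il}Q_{jl}v$ for $1\le i,j\le r$. Then $\sum_iw_{ii}=tv$. By the second identity and two applications of the Cauchy--Schwarz inequality,
\[\frac{t^2}r\le\sum_{i,j}\|w_{ij}\|^2=\sum_{i,j,l,m}\<Q_{im}Q_{jl}v,Q_{il}Q_{jm}v\>-A_2t\le t(t+A_1)-A_2t.\]
This says that $t(t-\gamma_k)\ge0$.
\end{proof}

\subsection{}Now use the notation of \S\ref{s:quat}.

\begin{proposition}\label{p:gap2}
Let $k\ge1$, let $Z$ be an irreducible unitary module containing $\mu_k$, and put $t=\delta(\mu_k)$. Then either $t=0$ and $Z$ is the irreducible module of Lemma \ref{l:quat}, or $t\ge2(d-k-2)$.
\end{proposition}

\begin{proof}
Put $E'=S^{k-1}\boxtimes V$. By (\ref{e:lower}), $N_\phi(E')=kt/(2k+2)$ for every isometry $\phi:\mu_k\to Z$. If $t=0$, Lemma \ref{l:quat} applies. Otherwise $t>0$, and Lemma \ref{l:back} gives $\psi:E'\to Z$ with image in $\fp\cdot\phi(\mu_k)$ and $N_\psi(\mu_k)=t/(4d)$.

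The space $\fp\otimes E'$ has a tensor factor $\bC^d\otimes\bC^d$. On it, let $\mathsf f=\sum e_{ij}\otimes e_{ji}$ and $\mathsf c=\sum e_{ij}\otimes e_{ij}$. Note that $\mathsf f-\mathsf c=-\sum e_{ij}\otimes M_{ij}$, and that $\mathsf f+\mathsf c-1$ is symmetric in $i,j$, with partial trace $2-d$. From (\ref{e:W}),
\[\<1\>_\psi=t-k+d(k+3),\qquad\<\mathsf f-\mathsf c\>_\psi=4(d-1),\qquad\<B(\mathsf f+\mathsf c-1)\>_\psi=(2-d)(k^2+2).\]
Hence the Hermitian operator $F=k(1-\mathsf f+\mathsf c)+B(\mathsf f+\mathsf c-1)$ satisfies
\[\<F\>_\psi=kt+(k+2)(k+2-d).\]
It equals $0$ on traceless symmetric tensors, $2(k-B)$ on skew tensors, and $d(k+B)$ on the $Spin(d)$-invariants. The eigenvalues of $B$ lie in $\{k,k-4,-k,-k-4\}$. So $F$ can be negative only on the components $\mu_k$ and $\mu_{k-2}$, where it equals $d(2k-4)$ and $-4d$. (The second is absent if $k=1$.)

The $K'$-invariants of $\fp\otimes\fp$ are spanned by $\sum y_{ai}\otimes y_{ai}$ and by skew tensors. These act through $U(\fk)$ and the Casimir element, so they preserve $\phi(\mu_k)$. It follows that $N_\psi(\mu_{k-2})=0$. Therefore
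\[\<F\>_\psi\ge d(2k-4)N_\psi(\mu_k)=\tfrac12(k-2)t,\]
which is the stated inequality.
\end{proof}

\subsection{}For $\bH$, denote an addable or removable box of a partition by its content. For a removable box $u$ of $\alpha$, put $\mathsf m_\alpha(u)=|\alpha|\dim(\alpha-u)/\dim\alpha$, where the dimensions are those of symmetric group modules. Given a unitary $\bH$-module $Z$ and an isometry $\phi:\alpha\times\beta\to Z$, define the nonnegative numbers
\[\xi(a,b)=\frac{N_\phi((\alpha+a)\times(\beta-b))}{\mathsf m_\beta(b)},\qquad\eta(u,a')=\frac{N_\phi((\alpha-u)\times(\beta+a'))}{\mathsf m_\alpha(u)}.\]

\begin{lemma}\label{l:sum}
For all removable boxes $u$ of $\alpha$ and $b$ of $\beta$,
\[\sum_a\frac{\xi(a,b)}{a-u}-\sum_{a'}\frac{\eta(u,a')}{a'-b}=u-b+2,\]
where $a$ and $a'$ run over the addable boxes of $\alpha$ and $\beta$, respectively.
\end{lemma}

\begin{proof}
On a joint eigenspace of the $\ep_m$ in $\alpha\times\beta$, the element $J_i$ is the sum of the $s_{im}$ with $\ep_m=\ep_i$. Let $\Pi_{ij}$ be the projection onto the subspace where $\ep_i=1$, $\ep_j=-1$, $J_i=u$ and $J_j=b$. Then $\sum_{i\neq j}\tau(\Pi_{ij})=\mathsf m_\alpha(u)\mathsf m_\beta(b)$. Consider the $W$-maps
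\[F^+=\sum_{i\ne j}e_{ij}\otimes s_{ij}\Pi_{ij},\qquad F^-=\sum_{i\ne j}e_{ij}\otimes s_{ij}\Pi_{ji}.\]
By (\ref{e:W}) and (\ref{e:yy}),
\[\<F^+-F^-\>_\phi=\sum_{i\neq j}\tau\bigl(\Pi_{ij}(R_i-R_j)\bigr)=(u-b+2)\,\mathsf m_\alpha(u)\mathsf m_\beta(b).\]

The map $F^+$ is supported on the components $(\alpha+a)\times(\beta-b)$. Their sum is spanned by the vectors $e_j\otimes w$, where $w$ is a joint eigenvector of the $\ep_m$ with $\ep_jw=-w$ and $J_jw=bw$. Let $I=\{i:\ep_iw=w\}$. On $e_j\otimes w$, the map $F^+$ agrees with the element $\sum_{i\in I}s_{ij}\Pi_i$ of $\bC[S_{I\cup\{j\}}]$, where $\Pi_i$ is the central idempotent of $S_{I\setminus\{i\}}$ for $\alpha-u$. This element commutes with $S_I$, so it acts by a scalar on $\alpha\subset\alpha+a$. In Young's seminormal form the relevant diagonal entries of $s_{ij}$ are $1/(a-u)$, so the scalar is $\mathsf m_\alpha(u)/(a-u)$. In the same way, $F^-$ acts by $\mathsf m_\beta(b)/(a'-b)$ on $(\alpha-u)\times(\beta+a')$, and by zero on the other components. The formula follows.
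\end{proof}

Return to $n=5h$, $h\ge4$, and put $\lambda_0=(h^3,2^h)$. The first step in the next proof is the method of \cite{Ci}: the Dirac inequality is used to rule out individual $W$-types.

\begin{proposition}\label{p:gap3}
Let $Z$ be a simple unitary $\bH$-module containing $\sigma_0$, with central character $\nu$, and put $t=(\nu_{\lambda_0},\nu_{\lambda_0})-(\nu,\nu)$. Then either $\nu\in W\nu_{\lambda_0}$ or $t\ge\min\{4h,(h-2)^2\}$. The first alternative holds for $\overline X$.
\end{proposition}

\begin{proof}
Theorem \ref{t:dirac} for $\sigma_0$ and $\lambda_0$ gives $t\ge0$, with equality only if $\nu\in W\nu_{\lambda_0}$. Suppose that $0<t<(h-2)^2$.

Moving the last box of row $3$, or of row $h+3$, of $\lambda_0$ to the position $(4,3)$ gives
\[\lambda_1=(h,h,h-1,3,2^{h-1}),\qquad\lambda_2=(h^3,3,2^{h-2},1).\]
These moves decrease $(\nu_\lambda,\nu_\lambda)$ by $(h-2)^2$ and by $h^2$, respectively. In each row of the table below, $c^\lambda_{\alpha,\beta^T}\ne0$. This follows from Pieri's rule and the skew Schur function in the last column.
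\[\begin{array}{|c|c|c|c|}\hline
&\alpha\times\beta&\lambda&s_{\lambda/\alpha}\\\hline
\theta_1&(h,h,h-1)\times(h,h,1)&\lambda_1&s_{(3,2^{h-1})}\\
\theta_2&(h,h,h,1)\times(h,h-1)&\lambda_2&s_{(3,2^{h-2},1)/(1)}\\
\theta_3&(h,h-1,h-1)\times(h+1,h,1)&\lambda_1&s_{(1)}\,s_{(3,2^{h-1})}\\
\theta_4&(h,h,h-1,1)\times(h+1,h-1)&\lambda_2&s_{(1)}\,s_{(3,2^{h-2},1)/(1)}\\\hline
\end{array}\]
By Theorem \ref{t:dirac}, none of the $\theta_i$ occurs in $Z$.

The constituents of $\bC^n\otimes\sigma_0$ are $\theta_1$, $\theta_2$, $\sigma(1,0)$ and $\sigma_1=(h,h,h-1)\times(h+1,h)$. For every isometry $\phi:\sigma_0\to Z$, equation (\ref{e:cas}) and Lemma \ref{l:sum} give
\begin{equation}\label{e:level1}
N_\phi(\sigma(1,0))+N_\phi(\sigma_1)=6h+t,\qquad N_\phi(\sigma(1,0))-N_\phi(\sigma_1)=6h.
\end{equation}
So $N_\phi(\sigma_1)=t/2$. Let $\psi:\sigma_1\to Z$ be given by Lemma \ref{l:back}; from now on, $\xi$ and $\eta$ refer to $\psi$. Since $3h\dim\sigma_0=\mathsf m_{(h+1,h)}(h)\dim\sigma_1$, that lemma says that
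\[\xi(h-3,h)=t/(6h).\]

For $\sigma_1$, the boxes are
\[u\in\{h-2,h-4\},\quad b\in\{h,h-2\},\quad a\in\{h,h-3,-3\},\quad a'\in\{h+1,h-1,-2\}.\]
Add the four identities of Lemma \ref{l:sum} with weights $f(u)g(b)$, where $f(h-2)=g(h)=-1$, $f(h-4)=2$ and $g(h-2)=3$. The result is
\[\sum_{a,b}\frac{g(b)(a-h)}{(a-h+2)(a-h+4)}\,\xi(a,b)-\sum_{u,a'}\frac{2f(u)(a'-h-1)}{(a'-h)(a'-h+2)}\,\eta(u,a')=-2.\]
Exactly four terms on the left have negative coefficients. One is $-3\,\xi(h-3,h)$. Two others involve $\eta(h-2,-2)$ and $\xi(-3,h-2)$, which vanish because they belong to $\theta_3$ and $\theta_4$.

The last involves $\eta(h-4,h-1)$, which belongs to $(h,h,h-2)\times(h+1,h+1)$. This type is obtained from $\sigma_0$ by removing a horizontal domino from the first partition and adding a vertical domino to the second. Inside $\bC^n\otimes\bC^n\otimes\sigma_0$ it therefore occurs only in $\bigwedge^2\bC^n\otimes\sigma_0$, and the image of that space in $Z$ lies in $\phi(\sigma_0)$ by (\ref{e:yy}). So this term vanishes too. We conclude that $3\,\xi(h-3,h)\ge2$, that is, $t\ge4h$.

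Finally, $\overline X$ contains none of $\theta_1,\theta_2,\sigma_1$. So (\ref{e:level1}) holds for $\overline X$, and it gives $t=0$.
\end{proof}

\section{Isolation results}

I use the following standard property of the Fell topology; see \cite{Vo} for real groups and \cite{Ta} for $p$-adic groups. If $Z_j\to X$ in $\widehat G$, then the infinitesimal characters converge, and each $K$-type of $X$ occurs in $Z_j$ for large $j$. As $\widehat G$ is second countable, $X$ is isolated if every such sequence is eventually equal to $X$.

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Take $X$ and $Y$ from Proposition \ref{p:ext1}, and let $Z_j\to X$. For large $j$, the module $Z_j$ contains $\chi_{k_0}$, and its parameter $t$ tends to $0$. The constant $\gamma_{k_0}$ is $p(q-p)$, respectively $n/4$, so it is positive. By Proposition \ref{p:gap1}, $Z_j\cong X$ for large $j$. In the symplectic case with $n$ odd, $k_0$ is an integer and all the representations factor through $Sp(2n,\bR)$.

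\smallskip

(2) Take $X$ and $Y$ from Proposition \ref{p:ext2}, and argue in the same way with Proposition \ref{p:gap2}. For $k=d-3$, its second alternative is $t\ge2$.

\smallskip

(3) Let $G=Sp(2n,\mathsf F)$ with $n=5h$, let $q$ be the residue cardinality, and let $K$ be a hyperspecial maximal compact subgroup. Suppose that $\nu\in\bC^n$ has small imaginary part. By \cite{Bo,Lu}, the finite length representations in the Iwahori block with generalised infinitesimal character $q^\nu$ form a category equivalent to that of the finite-dimensional $\bH$-modules with generalised central character $\nu$. The multiplicities of $W$-types correspond to those of the $K$-types with Iwahori-fixed vectors.

For real $\nu$, the equivalence preserves unitarity in both directions \cite{BM1,BM2,BC}. For non-real $\nu$, an irreducible unitary representation is induced from a unitary unramified twist of a unitary representation, with real infinitesimal character, of a Levi subgroup \cite{BM2}. The corresponding $\bH$-module is then unitarily induced, and so it is again unitary.

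The modules $\overline X,\overline Y$ of Proposition \ref{p:ext3} have the real central character $\nu_{\lambda_0}$. They therefore correspond to $X,Y\in\widehat G$ with $\Ext^1(X,Y)\ne0$. Let $Z_j\to X$. For large $j$, the representation $Z_j$ corresponds to a simple unitary $\bH$-module containing $\sigma_0$, whose central character tends to $\nu_{\lambda_0}$. By Proposition \ref{p:gap3}, this central character is eventually equal to $\nu_{\lambda_0}$. Only finitely many irreducible representations have a given infinitesimal character, and points of $\widehat G$ are closed. Hence $Z_j\cong X$ for large $j$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item On the universal covers of the groups in Theorem \ref{t:main}(1), the parameter $k$ may be any real number, and $L(k)$ converges to both $X$ and $Y$ as $k$ decreases to $k_0$. This deformation changes the central character. No such deformation is available in (2) or (3).
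\item The hypothesis $p<q$ is needed in the argument, since $\gamma_{k_0}=0$ for $SU(p,p)$.
\item I do not know whether two isolated points of $\widehat G$ can have a non-split extension, or whether a complex semisimple group can give a counterexample.
\end{enumerate}
\end{remark}

\end{document}
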